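# The largest sum-free subsets of $[n]^d$: exact structure and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ and all large $n$, we determine the maximum size of a sum-free subset of $[n]^d$ exactly, together with all extremal sets. For $d=2$ the maximum is $\lfloor 3n(n+1)/5\rfloor$. For $d\ge3$ the extremal sets are slabs with additional pieces on the faces of the cube. We also extend the stability theorem of Liu, Wang, Wilkes and Yang to every dimension, with the optimal dependence between its parameters.

## 1. Introduction

A set is *sum-free* if it contains no solution of $x+y=z$, where $x=y$ is allowed. Let $M_d(n)$ be the maximum size of a sum-free subset of $[n]^d$, and let $s(x)$ be the sum of the coordinates of $x$.

Let $f_r$ be the density of a sum of $r$ independent uniform $[0,1]$ variables. For $r\ge2$ it is Lipschitz, log-concave, symmetric about $r/2$, and strictly increasing on $[0,r/2]$.

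Fix $d\ge2$. The function $2f_d(2t)-f_d(t)$ is positive on $(0,d/3]$, strictly decreasing on $[d/3,d/2]$, and negative on $[d/2,d)$. Hence $\int_t^{2t}f_d$ has a unique maximiser $u$, and
$$d/3<u<d/2,\qquad f_d(u)=2f_d(2u).\tag{1}$$
Call the maximum $\mu_d$. The slab
$$\Sigma=\{x\in[n]^d:un\le s(x)<2un\}$$
is sum-free and has $\mu_dn^d+O(n^{d-1})$ points. For $d=2$ we have $u=4/5$ and $\mu_2=3/5$.

### Previous results

Elsholtz and Rackham [1] proved Cameron's conjecture that $M_2(n)=\frac35n^2+O(n)$. The main theorem of the source paper is the following.

**Theorem A** (Liu, Wang, Wilkes and Yang [2]). *For every $\gamma>0$ there is $\delta>0$ such that, for large $n$, every sum-free $S\subseteq[n]^2$ with $|S|>(\frac35-\delta)n^2$ lies in $\{(\frac45-\gamma)n\le s(x)<(\frac85+\gamma)n\}$.*

Since then, Lepsveridze and Sun [3] proved $M_d(n)=(\mu_d+o(1))n^d$ for $d=3,4$, and Keevash and Lim [4] proved it for all $d$. Ghosal [5] showed that $[n]^2$ has $2^{0.6n^2+O(n)}$ sum-free subsets. I quote [3–5] from memory, and no proof below relies on them.

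To my knowledge, the exact value of $M_d(n)$ for large $n$ and the extremal sets were not known for any $d\ge2$. Nor do I know of a sharp stability theorem in general dimension.

### New results

For an integer $m\ge1$, put
$$H_m=\{x\in[1,n-1]^d:s(x)<m\}\ \cup\ \{z\in[2,n]^d:s(z)\ge2m\},\qquad E_m=[n]^d\setminus H_m.$$
If $x+y=z$ in $[n]^d$, then $x,y\in[1,n-1]^d$ and $z\in[2,n]^d$. So $E_m$ is sum-free.

**Theorem 1 (exact result).** *Let $d\ge2$ and $n\ge n_0(d)$. There are at most two maximum sum-free subsets of $[n]^d$, and each equals $E_m$ for some $m=un+O_d(1)$. Consequently*
$$M_d(n)=n^d-\min_{m\ge1}\big(W(m-1-d)+W(dn-2m)\big),$$
*where*
$$W(r)=\#\{x\in\{0,\dots,n-2\}^d:s(x)\le r\}=\sum_{0\le j\le r/(n-1)}(-1)^j\binom dj\binom{r-j(n-1)+d}{d}.$$
*In particular $M_2(n)=\lfloor3n(n+1)/5\rfloor$, attained exactly by the stripes $\{m\le s(x)<2m\}$ with $4n+2\le5m\le4n+7$.*

**Theorem 2 (sharp stability).** *Let $d\ge2$, $n\ge1$ and $\delta\ge0$. Let $S\subseteq[n]^d$ be sum-free with $|S|\ge M_d(n)-\delta n^d$, and put $\gamma=\sqrt\delta+1/n$.*

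*(a) We have $|S\triangle\Sigma|\le C_d\,\gamma n^d$.*

*(b) Let $\eta>0$ and $x\in S$. If $\max_i x_i\le(1-\eta)n$, then $s(x)\ge(u-C_{d,\eta}\gamma)n$. If $\min_i x_i\ge\eta n$, then $s(x)\le(2u+C_{d,\eta}\gamma)n$.*

*(c) If $d=2$, then $S\subseteq\{(\frac45-C\gamma)n\le s(x)\le(\frac85+C\gamma)n\}$ for an absolute constant $C$.*

Part (c) shows that Theorem A holds with $\delta=c\gamma^2$. The square root is optimal in all three parts.

For $d\ge3$ we have $u>1$, so the extremal sets contain $\Theta(n^{d-1})$ points far from $\Sigma$, such as $(n,1,\dots,1)$. Thus the literal analogue of Theorem A is false for $d\ge3$, and the side conditions in (b) cannot simply be dropped.

### Method and credit

The strategy of averaging a one-dimensional inequality for fibres against couplings of slices of the cube comes from [3] and [4]. Coupling three uniform variables to have constant sum is classical, in Colonel Blotto games and in the theory of joint mixability. Lemma 5 is a version of Hyers's stability theorem for additive functions.

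The main additions here are a rigidity theorem for exact discrete couplings (Proposition 8), a treatment of the boundary layers without additive error (Proposition 9), and an integrality argument. For $d\ge3$ the proof is self-contained. For $d=2$ it uses Theorem A with $\gamma=1/10$.

**Conventions.** Put $k=d-1$. We write $A\ll B$ for $A=O(B)$. Constants may depend on $d$ and on constants fixed earlier. The all-ones vector is $\mathbf 1$, the sup norm is $\|\cdot\|$, and $\mathbb E$ over a finite set denotes the uniform average. By inclusion–exclusion, for $r\ge2$ and uniformly in the integer $\sigma$,
$$\#\{x\in\{0,\dots,N\}^r:s(x)=\sigma\}=N^{r-1}f_r(\sigma/N)+O(N^{r-2}).\tag{2}$$

## 2. Three lemmas

For $d\ge3$, put $g=f_k$, $\bar u=d-2u$, and
$$a=g(u-1),\quad b=g(u),\quad a'=g(\bar u-1)=g(2u),\quad b'=g(\bar u)=g(2u-1).$$

**Lemma 3.** *For $d\ge3$ we have $u<3d/8$, $\;4a<b\le2b'$ and $2a'\le a$.*

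*Proof.* For $d=3$ we have $u=(15-\sqrt{15})/10=1.112\ldots$, $a=u-1$, $b=2-u$, $a'=0$ and $b'=3-2u$. The claims follow.

Let $d\ge4$. For $0<t\le k/2$, the function $p_t(x)=g(t-x)/f_d(t)$ on $[0,1]$ is the density of one of $d$ uniform variables given that their sum is $t$. It is nonincreasing and log-concave, with mean $t/d$. Therefore
$$\frac12-\frac td=\int_0^1\Big(\frac12-x\Big)p_t(x)\,dx\le\frac{p_t(0)-p_t(1)}8=\frac{(\log f_d)'(t)}8.$$
Since $3d/8\le k/2$, integration gives
$$\log\frac{f_d(3d/8)}{f_d(d/4)}\ge\frac{3d}{16}>\log2.$$
As $f_d(d/4)=f_d(3d/4)$, it follows that $u<3d/8$. In particular $1<\bar u<u<k/2$.

By log-concavity, $g(\bar u-x)/g(u-x)$ is nonincreasing on $[0,1]$. By (1), the integrals of its numerator and denominator have ratio $1/2$. Hence $b'/b\ge1/2\ge a'/a$.

Suppose that $4a\ge b$. Then $p(x)=g(u-x)/b$ satisfies $4^{-x}\le p(x)\le1$ on $[0,1]$. Choose $\tau\in[0,3/8]$ so that
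$$q(x)=\min\{1,4^{-(x-\tau)/(1-\tau)}\}$$
agrees with $p$ at $3/8$. Log-concavity and $p(1)\ge q(1)$ give $p\le q$ on $[0,3/8]$ and $p\ge q$ on $[3/8,1]$. Put $I_0=\int_0^14^{-x}dx=0.54101\ldots$ and $I_1=\int_0^1x4^{-x}dx=0.2099\ldots$. Then
$$\begin{aligned}\int_0^1(x-\tfrac38)p\ \ge\int_0^1(x-\tfrac38)q&=\tfrac18\tau^2+\tfrac{5I_0-3}8\,\tau(1-\tau)+(I_1-\tfrac38I_0)(1-\tau)^2\\&\ge0.125\,\tau^2-0.04\,\tau(1-\tau)+0.007(1-\tau)^2>0.\end{aligned}$$
This says that $u/d>3/8$, a contradiction. ∎

**Lemma 4.** *Let $I,J,K\subseteq[n]$. Suppose that whenever $x+y=z$ in $[n]$, we have $x\in I$, $y\in J$ or $z\in K$. Then $\Delta:=|I|+|J|+|K|-(n-1)\ge0$. Moreover, $I$ contains the first $|I|-\Delta$ elements of $[n]$, and $K$ contains the last $|K|-\Delta$ elements. (These statements are vacuous for nonpositive counts.)*

*Proof.* Let $p\le n-1$ be maximal with $[1,p]\subseteq I$. If $p<n-1$, the solutions with $x=p+1$ give $|J|+|K|\ge n-1-p$. This bound is trivial if $p=n-1$. So $\Delta\ge|I|-p\ge0$.

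Similarly, let $q\le n-1$ be maximal with $[n-q+1,n]\subseteq K$. The solutions with $z=n-q$ give $|I|+|J|\ge n-1-q$, so $\Delta\ge|K|-q$. ∎

**Lemma 5.** *Let $r\ge1$ and $Q_r=\{-r,\dots,r\}^k$. Suppose that real functions $F,G,K$ satisfy*
$$\mathbb E_{x,y\in Q_{4r}}|F(x)+G(y)-K(x+y)|\le\eta.$$
*Then there are a linear function $\Lambda$ and constants $\alpha_1,\alpha_2$ such that $F-\Lambda-\alpha_1$, $G-\Lambda-\alpha_2$ and $K-\Lambda-\alpha_1-\alpha_2$ all have mean absolute value $O(\eta)$ on $Q_r$.*

*Proof.* For each $t\in Q_{2r}$, comparing the pairs $(x+t,y)$ and $(x,y+t)$ gives
$$\mathbb E_{x,y\in Q_{2r}}\big|(F(x+t)-F(x))-(G(y+t)-G(y))\big|\ll\eta.$$
So both differences are within $O(\eta)$ of a number $A(t)$, in mean over $Q_{2r}$. Telescoping $F(x+t+t')-F(x)$ and averaging over $x\in Q_r$ gives
$$A(t+t')=A(t)+A(t')+O(\eta)\qquad(t,t'\in Q_r).$$

Subtract a linear function from $F,G,K,A$ so that $A(re_j)=0$ for each unit vector $e_j$. Choose $i\in[0,r]$ maximising $|A(ie_j)|$. Up to $O(\eta)$, the number $2A(ie_j)$ equals $A(2ie_j)$ if $2i\le r$, and equals $A((2i-r)e_j)$ otherwise. Hence the maximum is $O(\eta)$. Approximate additivity now gives $A=O(\eta)$ throughout $Q_{2r}$.

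Thus $\mathbb E_{x,x'\in Q_r}|F(x)-F(x')|\ll\eta$, and likewise for $G$. This gives $\alpha_1$ and $\alpha_2$. The claim for $K$ follows because each point of $Q_r$ has $\gg r^k$ representations as a sum of two points of $Q_r$. ∎

## 3. Couplings of discrete slices

Let $\sigma_1,\sigma_2,\sigma_3$ be nonnegative integers with sum $rN$, and put
$$P_i=\{x\in\{0,\dots,N\}^r:s(x)=\sigma_i\}.$$
A *table* is a $3\times r$ matrix of nonnegative integers with all column sums $N$ and row sums $\sigma_1,\sigma_2,\sigma_3$. Tables exist, by greedy filling. We denote the rows by $x^i\in P_i$. A *coupling* is a probability distribution on tables under which each $x^i$ is uniform on $P_i$.

**Lemma 6.** *For $r=2$ a coupling always exists. Moreover, for every $\varepsilon\in(0,1)$ there is $c>0$ such that, for large $N$ and all row sums, some coupling has both of the following properties.*

*(i) With probability at least $c$, every entry is within $\varepsilon N$ of the mean of its row.*

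*(ii) If all $\sigma_i\le0.99N$, then every table has probability at least $cN^{-2}$.*

*Proof.* Put $\ell_i=\min(\sigma_i,2N-\sigma_i)$ and $t_i=x^i_1-\sigma_i/2$. Tables correspond to the points of the hexagon
$$\Omega(\ell)=\{t:\ t_1+t_2+t_3=0,\ \ t_i\in\{-\ell_i/2,-\ell_i/2+1,\dots,\ell_i/2\}\}.$$
The numbers $p_i=(\ell_1+\ell_2+\ell_3)/2-\ell_i$ are nonnegative integers. Indeed, $p_i=N-\sigma_i$ if all row sums are at most $N$, and otherwise one $\ell_i$ is the sum of the other two.

*Existence.* For every $\ell$ whose $p_i$ are nonnegative integers, we construct a distribution $\pi_\ell$ on $\Omega(\ell)$ with uniform marginals, by induction on $\ell_1+\ell_2+\ell_3$.

Suppose some $p_i=0$, say $\ell_3=\ell_1+\ell_2$. Randomly order $\ell_1$ red balls, $\ell_2$ blue balls and a marker. The numbers of red balls, of blue balls, and of all balls before the marker are each uniform. Centring them and negating the third gives $\pi_\ell$.

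Now suppose all $p_i\ge1$. Let $\partial\Omega(\ell)$ be the set of points with $|t_i|=\ell_i/2$ for some $i$. On this set, $t_i$ takes each of its two extreme values $p_i+1$ times and every other value twice. Put $\omega_i=(p_i-1)(\ell_i-1)$ and
$$\pi_\ell=\frac{1_{\partial\Omega(\ell)}+\sum_i\omega_i\,\pi_{\ell-2e_i}}{|\partial\Omega(\ell)|+\sum_i\omega_i}.\tag{3}$$
Passing to $\ell-2e_i$ changes each $p_j$ by $\pm1$, so the right side is defined. The $i$th marginal of $1_{\partial\Omega(\ell)}+\omega_i\pi_{\ell-2e_i}$ is constantly $p_i+1$. The other two terms also have uniform $i$th marginal. This proves existence.

*The case where all $p_i\ge\eta N$, for a fixed $\eta>0$.* Read (3) as a random walk which either moves from $\ell$ to some $\ell-2e_i$, or stops and outputs a uniform point of the current boundary. During the first $\lfloor\eta N/2\rfloor$ steps all $\omega_i\asymp N^2$. So each stopping probability is $O(1/N)$, and, given that the walk moves, each direction has probability at least some constant $\kappa>0$.

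Put $q=\lfloor\kappa\eta N/8\rfloor$. Call $t\in\Omega(\ell)$ *outer* if $|t_i|\ge\ell_i/2-2q$ for some $i$, and *inner* otherwise.

Fix an outer $t$ and such an $i$. With probability at least $1/2$, the walk with stopping suppressed takes at least $2q$ of its first $\lfloor\eta N/2\rfloor$ steps in direction $i$. In that event $t$ lies on the current boundary at some time. Along any such path, the probability of not having stopped earlier is $\gg1$, and the probability of then outputting $t$ is $\gg N^{-2}$. Hence $\pi_\ell(t)\gg N^{-2}$ for all outer $t$.

For inner $t$, order its coordinates as $t_i\ge t_j\ge t_l$, and put $v=q(e_i-e_j)$ and $w=q(e_j-e_l)$. The signed sum of point masses
$$\nu_t=\delta_t+\delta_{t+2v+w}+\delta_{t+v+2w}-\delta_{t+v}-\delta_{t+w}-\delta_{t+2v+2w}$$
is supported on $\Omega(\ell)$ and has zero marginals. Each of its negative atoms $t'$ satisfies $|t'|_2^2\ge|t|_2^2+2q^2$. A given point is a negative atom of at most $12$ of the $\nu_t$. Therefore
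$$\nu=\sum_{t\text{ inner}}6^{|t|_2^2/q^2}\nu_t$$
is at least $1-12/36$ at each inner point, and is $O(1)$ in absolute value everywhere. For a small constant $c'>0$, the coupling $\pi_\ell+c'N^{-2}\nu$ gives every point mass $\gg N^{-2}$. It satisfies (i) and (ii).

*The remaining case.* Choose $\eta\le1/100$ sufficiently small in terms of $\varepsilon$, and suppose that $p_3<\eta N$, say. Then (ii) is vacuous. Put $L=\ell_1+\ell_2=\ell_3+2p_3$. We may assume $L>0$, and we set $\rho=\ell_1/L$. Under any coupling $\mathbb Et_i^2=\ell_i(\ell_i+2)/12$, so
$$\begin{aligned}\mathbb E(t_1+\rho t_3)^2&=\mathbb E\big[(1-\rho)t_1^2+\rho t_2^2-\rho(1-\rho)t_3^2\big]\\&=\tfrac{\rho(1-\rho)}{12}(L^2+4L-\ell_3^2-2\ell_3)\le\eta N^2+N.\end{aligned}$$
Also $|t_3|\le\varepsilon N/2$ with probability at least $\varepsilon/2$. By Chebyshev's inequality, with probability at least $\varepsilon/4$ we have both this and $|t_1+\rho t_3|\le\varepsilon N/2$. Then all $|t_i|\le\varepsilon N$, which proves (i). ∎

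**Proposition 7.** *A coupling exists for every $r\ge2$ and all row sums.*

*Proof.* Consider the following Markov chain on tables. Choose two columns uniformly at random, and resample the $3\times2$ subtable using a coupling from Lemma 6 for its row sums.

Each row then evolves as a Markov chain on $P_i$, in which two random coordinates are resampled uniformly given their sum. This row chain is symmetric and irreducible, so its only stationary distribution is uniform. Hence every stationary distribution of the chain on tables is a coupling. ∎

Now take $r=d$ and $(\theta_1,\theta_2,\theta_3)=(u/d,\,u/d,\,1-2u/d)$.

**Proposition 8 (rigidity).** *Let $N$ be large and $\sigma_i=\theta_idN+O(1)$. Suppose that $\phi_i:P_i\to\mathbb R$ satisfy $\Delta:=\sum_i\phi_i(x^i)\ge0$ on every table. Put $\bar\Delta=\sum_i\mathbb E_{P_i}\phi_i$. Then there are affine functions $L_i$ with a common linear part such that $\sum_iL_i(x^i)=0$ on every table and*
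$$\mathbb E_{P_i}|\phi_i-L_i|\ll\bar\Delta\qquad(i=1,2,3).$$

*Proof.* Note that $\bar\Delta$ is the mean of $\Delta$ under any coupling. Let $\beta=0.6$ if $d\ge3$, and $\beta=0.7$ if $d=2$. Put
$$U_i=P_i\cap[0,\beta N]^d,\qquad \tau_{ij}(x)=\theta_jN\mathbf 1-\tfrac12(x-\theta_iN\mathbf 1)\quad(j\ne i).$$
A vector $x$ and its two images $\tau_{ij}(x)$ sum to $N\mathbf 1$. Moreover,
$$\tau_{ij}(x)\in[0.02N,(\beta-0.02)N]^d\qquad(x\in U_i).\tag{4}$$
For $d\ge3$, this holds because all $\theta_i\in(1/4,3/8)$ by Lemma 3. For $d=2$, it holds because $\theta=(0.4,0.4,0.2)$ and $\|x-\theta_iN\mathbf 1\|\le0.3N+O(1)$.

Fix $\varepsilon=1/(200d)$. Call a table *central* if $\|x^i-\theta_iN\mathbf 1\|\le\varepsilon N$ for all $i$. Call it *good* if, for some $i$, we have $x^i\in U_i$ and $\|x^j-\tau_{ij}(x^i)\|\le\varepsilon N$ for both $j\ne i$.

**Step 1: some coupling gives every good table probability $\gg N^{-2k}$.** For $d=2$ this is Lemma 6(ii), so let $d\ge3$.

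Successively averaging the coordinate pairs $(1,2),\dots,(d-1,d)$ is a strict Euclidean contraction on vectors of sum zero. So some fixed sequence of $J$ pair averagings brings every vector of $[0,N]^d$ within $\varepsilon N/4$ of its mean vector.

Run the chain of Proposition 7 using the couplings of Lemma 6 with parameter $\varepsilon/(4J)$, and let $\pi$ be a stationary distribution. Averaging does not increase sup-norm errors. By Lemma 6(i), from any starting table the chain is therefore central after $J$ steps with probability $\gg1$. So the central tables have $\pi$-measure $\gg1$.

It now suffices to show that the chain goes from any central table to any good target table in $k$ steps with probability $\gg N^{-2k}$. Let row $i$ witness that the target is good. We finish the columns one at a time, keeping all but at most one of the unfinished columns untouched.

The *discrepancy* of a column is its target entry minus its current entry, in row $i$. The discrepancies sum to zero. Take the touched unfinished column, or any column at the first step. Pair it with another unfinished column whose discrepancy has weakly opposite sign. Of these two, finish the one with smaller absolute discrepancy by setting all three of its entries to their targets. Adjust the other so as to preserve the row sums. After $k$ such steps we reach the target.

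Each entry of row $i$ moves monotonically to its target, so it stays in $[0,\beta N]$. For $j\ne i$, the vector $x^j-\tau_{ij}(x^i)$ has constant coordinate sum. Its entries in untouched and finished columns have absolute value at most $1.5\varepsilon N$. Hence its remaining entry has absolute value at most $3d\varepsilon N<0.02N$. By (4), all entries of the matrix stay in $[0,\beta N]$, so every intermediate matrix is a table.

Each step involves an untouched column, so the row sums of its subtable are at most $(0.6+3/8+\varepsilon)N\le0.99N$. By Lemma 6(ii), each step has probability $\gg N^{-2}$. This completes Step 1. Since $\Delta\ge0$, we obtain
$$\sum_{\text{good tables}}\Delta\ll N^{2k}\bar\Delta.\tag{5}$$

**Step 2: control on $U_i$.** Let $U_i(\rho)=\{x\in U_i:\|x-\theta_iN\mathbf 1\|\le\rho N\}$. Fix a table whose rows $o^i$ are within $O(1)$ of $\theta_iN\mathbf 1$. Identify $\mathbb Z^k$ with the integer vectors of sum zero in $\mathbb Z^d$, using the first $k$ coordinates.

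For $r=\lfloor\varepsilon N/(20d)\rfloor$ and $x,y\in Q_{4r}$, the table $(o^1+x,\,o^2+y,\,o^3-x-y)$ is good. Using (5), apply Lemma 5 to $\phi_1(o^1+x)$, $\phi_2(o^2+y)$ and $-\phi_3(o^3-z)$. This gives affine functions $L_i$ with a common linear part that sum to zero on tables.

Replace $\phi_i$ by $\phi_i-L_i$, which changes neither $\Delta$ nor $\bar\Delta$. For some constant $\rho=\rho_0>0$, we then have
$$\sum_i\sum_{x\in U_i(\rho)}|\phi_i(x)|\ll N^k\bar\Delta.\tag{6}$$

Suppose (6) holds for some $\rho\ge\rho_0$, and let $x\in U_i(3\rho/2)$. By (4), there are $\gg N^k$ tables with $i$th row $x$ whose other rows are within $\min(\varepsilon,\rho_0/4)N$ of the $\tau_{ij}(x)$. These tables are good, and their other rows lie in $U_j(\rho)$. Sum the inequality
$$|\phi_i(x)|\le\Delta+\sum_{j\ne i}|\phi_j(x^j)|$$
over these tables and over $x$. Any given row occurs in $O(N^k)$ tables, so (5) yields (6) for $3\rho/2$. After boundedly many repetitions, (6) holds with $U_i$ in place of $U_i(\rho)$.

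**Step 3: control on $P_i$.** Let $x\in P_i$ and $\{i,j,l\}=\{1,2,3\}$. Round the coordinates of $\frac{\sigma_j}{\sigma_j+\sigma_l}(N\mathbf 1-x)$ up or down to obtain an integer vector $y$ with the same sum $\sigma_j$. Put $z=N\mathbf 1-x-y$.

All the ratios $\theta_j/(\theta_j+\theta_l)$ lie in $(0,\beta)$. Hence $y\in U_j$ and $z\in U_l$, and the maps $x\mapsto y$ and $x\mapsto z$ are $O(1)$-to-one. Since $\phi_i(x)\ge-|\phi_j(y)|-|\phi_l(z)|$, Step 2 gives $\mathbb E\max(-\phi_i,0)\ll\bar\Delta$. Finally,
$$\sum_i\mathbb E|\phi_i|=\bar\Delta+2\sum_i\mathbb E\max(-\phi_i,0)\ll\bar\Delta.\qquad∎$$

## 4. Comparing a sum-free set with $E_m$

Throughout this section, $n$ is large, $m=un+O(1)$, and $S\subseteq[n]^d$ is sum-free. If $d=2$, we also assume
$$S\subseteq\{0.7n\le s(x)<1.7n\}.\tag{7}$$
Put $H=[n]^d\setminus S$, $\;T=n-1$, and
$$\Gamma=|H|-|H_m|=|E_m|-|S|.$$

### Fibres

If $d\ge3$, let $H^-=H^+=H$. If $d=2$, let $H^-=H\cap\{s<1.2n\}$ and $H^+=H\setminus H^-$.

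In both cases, every solution of $x+y=z$ in $[n]^d$ has $x\in H^-$, $y\in H^-$ or $z\in H^+$. To check this for $d=2$, suppose $x,y\notin H^-$. By (7), $s(z)\ge1.4n$, and either $x,y\in S$ or $s(z)\ge1.9n$. Either way $z\in H^+$.

For $v\in[n]^k$, let $h^\pm(v)=\#\{t:(v,t)\in H^\pm\}$. Lemma 4 gives
$$h^-(v)+h^-(v')+h^+(v+v')\ge T\qquad(v,v',v+v'\in[n]^k).\tag{8}$$
The functions
$$\iota^-(v)=m-1-s(v),\qquad \iota^+(v)=s(v)-2m+n+1$$
satisfy $\iota^-(v)+\iota^-(v')+\iota^+(v+v')=T$. For $j\in\mathbb Z$, define the layers
$$X_j=\{v\in[1,n-1]^k:\iota^-(v)=j\},\qquad Z_j=\{v\in[2,n]^k:\iota^+(v)=j\},$$
and put $\langle j\rangle=\min(T,\max(0,j))$. Then $H_m$ consists of the lowest $\langle j\rangle$ points above each $v\in X_j$ and the highest $\langle j\rangle$ points above each $v\in Z_j$.

Let
$$B^-=X_0\cup\dots\cup X_{T-1},\qquad B^+=Z_1\cup\dots\cup Z_T.$$
Define $\phi^\pm=h^\pm-\iota^\pm$ on $B^\pm$, and put
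$$\bar\Delta=2\,\mathbb E_{B^-}\phi^-+\mathbb E_{B^+}\phi^+,\qquad\Phi=\sum_{B^-}|\phi^-|+\sum_{B^+}|\phi^+|.$$

Take $N=n-2$ and row sums $(m-d,\,m-d,\,dn-2m)$. The maps
$$v\mapsto(v-\mathbf 1,\ \iota^-(v)),\qquad w\mapsto(n\mathbf 1-w,\ \iota^+(w)-1)$$
identify $B^-$ with $P_1=P_2$ and $B^+$ with $P_3$. Tables correspond exactly to the triples $(v,v',v+v')\in B^-\times B^-\times B^+$.

By (8), Proposition 8 applies, and $\bar\Delta\ge0$. Replacing $L_1$ and $L_2$ by their average, we obtain a linear function $\Lambda$ and a constant $\alpha$ such that $L^-=\Lambda+\alpha$ and $L^+=-\Lambda-2\alpha$ satisfy
$$\sum_{B^\pm}|\phi^\pm-L^\pm|\ll n^k\bar\Delta.\tag{9}$$

Put $\lambda=n\|\Lambda\|+|\alpha|$. By equivalence of norms on affine functions, for any lattice cube $G\subseteq[n]^k$ of side $\gg n$,
$$\mathbb E_G|\Lambda+\alpha|\asymp n\|\Lambda\|+|\alpha|.\tag{10}$$
The set $B^-$ contains such a cube, and $|\phi^\pm|\le n$. So (9) gives
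$$\lambda\ll n,\qquad\Phi\ll n^k(\bar\Delta+\lambda).\tag{11}$$
By (1) and (2), $|B^\pm|\asymp n^k$ and $|B^-|=2|B^+|+O(n^{k-1})$. Hence
$$\sum_{B^-}\phi^-+\sum_{B^+}\phi^+=|B^+|\bar\Delta+O(\Phi/n).\tag{12}$$

Finally we define a remainder $R\ge0$.

* If $d=2$, let $R=\sum_{v\in[n]\setminus B^-}h^-(v)+\sum_{v\in[n]\setminus B^+}h^+(v)$.
* If $d\ge3$, write $h=h^\pm$, and let $R$ be the sum of $h(v)$ over all $v\in[n]^k$ outside $\bigcup_{j\ge1}(X_j\cup Z_j)$.

### The main inequality

**Proposition 9.** *There are constants $c,C>0$ such that*
$$\Gamma\ge c\,(n^k\bar\Delta+R)-Cn^{k-1}\lambda.$$

*Proof.* For $d=2$ we have $\Gamma=\sum_{B^-}\phi^-+\sum_{B^+}\phi^++R$, so the claim follows from (11) and (12).

Let $d\ge3$. Since $\iota^-+\iota^+=n-m<0$, the layers $X_j,Z_j$ with $j\ge0$ are pairwise disjoint. Let $\xi_j=\mathbb E_{X_j}h-\langle j\rangle$ and $\zeta_j=\mathbb E_{Z_j}h-\langle j\rangle$. Omitting empty layers throughout, we have
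$$\Gamma=R+\sum_{j\ge1}\big(|X_j|\xi_j+|Z_j|\zeta_j\big).\tag{13}$$
Apply Proposition 7 with $r=k$ to the rows $v-\mathbf 1$, $v'-\mathbf 1$, $n\mathbf 1-(v+v')$, and average (8). For nonempty layers this gives
$$\xi_i+\xi_j+\zeta_l\ge0\quad\text{whenever}\quad i+j+l=\langle i\rangle+\langle j\rangle+\langle l\rangle=T.\tag{14}$$

Fix an integer $K\ge1$, with $n$ large in terms of $K$. We split (13) into three ranges.

**Indices from $K$ to $T-2K$.** Take a coupling of $3\times d$ tables with column sums $T-3K$, third row sum $dn-2m+1-K$, and the other two row sums as equal as possible. Adding $K$ to each entry of the last column gives a random triple $(i,j,l)\in[K,T-2K]^3$ with sum $T$.

For $r\in[K,T-2K]$, both $\mathbb P(i=r)$ and $\mathbb P(j=r)$ equal
$$(1+O_K(1/n))\frac{|X_r|}{f_d(u)n^k},\qquad\text{while}\qquad \mathbb P(l=r)=(1+O_K(1/n))\frac{|Z_r|}{f_d(2u)n^k}.$$
The first estimate follows from (2), since $g>0$ on $[u-1,u]$. For $d\ge4$, the second follows in the same way, since $g>0$ on $[\bar u-1,\bar u]$. For $d=3$ we have $\bar u<1$, so the number of possible third rows with last entry $r-K$ is exactly $|Z_r|$: both numbers count the nonnegative integer pairs with sum $3n-2m+1-r$.

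Averaging (14) and using (1), we obtain
$$\sum_{j=K}^{T-2K}\big(|X_j|\xi_j+|Z_j|\zeta_j\big)\ge-O_K(\Phi/n).\tag{15}$$

**Indices above $T-2K$.** For every integer $j\le2K-1$, including negative $j$, (14) gives
$$|X_{T-j}|\,\xi_{T-j}\ge-|X_{T-j}|\big(\xi_{\lfloor j/2\rfloor}+\zeta_{\lceil j/2\rceil}\big),\tag{16}$$
$$|Z_{T-j}|\,\zeta_{T-j}\ge-|Z_{T-j}|\big(\xi_{\lfloor j/2\rfloor}+\xi_{\lceil j/2\rceil}\big).\tag{17}$$
We use these only when the layer on the left is nonempty. The layers on the right are then nonempty too, as their locations below show. By (2) and the unimodality of $g$,
$$|X_{T-j}|\le(a+o(1))n^{k-1},\qquad|Z_{T-j}|\le(a'+o(1))n^{k-1}.$$

Consider first the terms on the right with index at most $0$. These are averages of $h\ge0$, and we bound the total weight they place on each $h(v)$.

In (16), as $j$ decreases, the value of $s$ increases on $X_{\lfloor j/2\rfloor}$ and decreases on $Z_{\lceil j/2\rceil}$. The former value always stays below the latter, since their difference is the value of $s$ on $X_{T-j}$. So the layers of nonpositive index lie in $\{m-1\le s\le2m-n-1\}$, all of whose points are counted in $R$, and each point is used at most twice. Since $g\ge\min(b,b')\ge b/2$ on $[u,2u-1]$, each of these layers has at least $(b/2-o(1))n^{k-1}$ points.

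Inequality (17) occurs only for $d\ge4$, because $2u>k$ when $d=3$. Its layers of nonpositive index lie in $\{m-1\le s\le kn/2+1\}$. These points are also counted in $R$, since $k/2<2u-1$. Each is used at most four times, and every layer in this range has at least $(b-o(1))n^{k-1}$ points.

By Lemma 3, the total weight on any $h(v)$ is therefore at most
$$\max\Big\{\frac{2a}{b/2},\ \frac{2a+4a'}b\Big\}+o(1)=\frac{4a}b+o(1)\le1-\varepsilon_0,$$
where $\varepsilon_0=\frac12(1-4a/b)>0$. So the terms of nonpositive index contribute at least $-(1-\varepsilon_0)R$.

Terms of index $K$ arise only from $j=2K-1$. Since $a'<b$ and $a<b'$, they contribute at least $-\sum_{X_K}|\phi^-|-\sum_{Z_K}|\phi^+|$.

**Indices $1\le r<K$.** Combine these terms of (13) with the corresponding terms from (16) and (17). The resulting coefficients of $\xi_r$ and $\zeta_r$ are
$$(b-2a-4a'+o(1))n^{k-1}\qquad\text{and}\qquad(b'-2a+o(1))n^{k-1}.$$
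Both are positive by Lemma 3.

Average (14) for the triples $(r,j,T-r-j)$ and $(j,T-r-j,r)$ over $n/3\le j\le n/2$. All the layers involved have $\asymp n^{k-1}$ points, since $\bar u>3/4$. We get $\xi_r,\zeta_r\ge-O(\Phi/n^k)$. So this range contributes at least $-O_K(\Phi/n)$.

**Combining the ranges.** We have shown that
$$\Gamma\ge\varepsilon_0R-\sum_{X_K}|\phi^-|-\sum_{Z_K}|\phi^+|-O_K(\Phi/n).$$
Average this over $K=1,\dots,K_0$. Using (9), (11) and $|L^\pm|\ll\lambda$, we get
$$\Gamma\ge\varepsilon_0R-\frac{C_1}{K_0}n^k\bar\Delta-O_{K_0}\big(n^{k-1}(\bar\Delta+\lambda)\big),\tag{18}$$
where $C_1$ does not depend on $K_0$.

We need one more lower bound for $\Gamma$. Using (16) for $j\le0$ and (17) for $j<0$, the weight estimate above gives
$$\sum_{j\ge T}|X_j|\xi_j+\sum_{j>T}|Z_j|\zeta_j\ge-R.$$
Also $\sum_{X_0}\phi^-\le R$. So (11), (12) and (13) give
$$\Gamma\ge|B^+|\bar\Delta-R-O\big(n^{k-1}(\bar\Delta+\lambda)\big).\tag{19}$$

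Add $\varepsilon_0/2$ times (19) to (18). Choose the constant $K_0$ so that $C_1n^k/K_0\le\varepsilon_0|B^+|/4$. For large $n$ the error $O(n^{k-1}\bar\Delta)$ is absorbed, and the proposition follows. ∎

### The cost of moving the boundary

**Proposition 10.** *We have $n^{k-1}\lambda^2\ll n^k\bar\Delta+R+n^{k-1}$.*

*Proof.* We may assume that $\lambda$ exceeds a large constant. Since $\lambda\ll n$, we may also assume that $\bar\Delta$ is at most a small constant times $\lambda$.

Put $p^-=\frac{un}k\mathbf 1$ and $p^+=\frac{(2u-1)n}k\mathbf 1$. For a small constant $\rho>0$, the following hold.

* Every lattice point $v$ within $\rho n$ of $p^-$ has $\gg n^k$ partners $v'\in B^-$ with $v+v'\in B^+$. Take $v'$ near $\frac{tn}k\mathbf 1$, for a fixed $t$ with $\max(0,u-1)<t<\min(u,k-u)$.
* Every lattice point within $\rho n$ of $p^+$ has $\gg n^k$ representations as a sum of two points of $B^-$. Take both near $p^+/2$.

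Averaging (8) over these choices and using (9), we get
$$h^\pm(v)\ge\iota^\pm(v)+L^\pm(v)-O(\bar\Delta)\qquad\text{whenever }\|v-p^\pm\|\le\rho n.\tag{20}$$

Consider the discs $D^\pm=\{y\in\mathbb R^k:s(y)=s(p^\pm),\ \|y-p^\pm\|\le\rho n/2\}$. If $L^-$ vanishes on $D^-$ and $L^+$ vanishes on $D^+$, then $\Lambda=ts$ for a scalar $t$, and
$$tun+\alpha=t(2u-1)n+2\alpha=0.$$
This forces $\Lambda=0$ and $\alpha=0$. By rescaling and equivalence of norms, there are therefore a sign $*\in\{-,+\}$ and a point $y\in D^*$ with $|L^*(y)|\gg\lambda$.

Hence, for some constants $\kappa>0$ and $0<\rho'<\rho/2$, the function $L^*$ has constant sign and satisfies $|L^*|\ge\kappa\lambda$ on the ball of radius $\rho'n$ about $y$. Note that $\iota^*(y)=O(1)$ and $\lambda\ll n$. So this ball contains $\gg n^{k-1}\lambda$ lattice points with $1\le\iota^*\le\kappa\lambda/2$, and $\gg n^{k-1}\lambda$ with $-\kappa\lambda/2\le\iota^*\le-1$. For small $\rho$, points of the first kind lie in $B^*$, and for points of the second kind $h^*(v)$ is counted in $R$.

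If $L^*<0$ on the ball, then $\phi^*-L^*\ge\kappa\lambda/2$ at points of the first kind, because $h^*\ge0$. So (9) gives $n^k\bar\Delta\gg n^{k-1}\lambda^2$.

If $L^*>0$ on the ball, then (20) gives $h^*\gg\lambda$ at points of the second kind. So $R\gg n^{k-1}\lambda^2$. ∎

## 5. Proofs of the theorems

Let $S$ be sum-free with $|S|\ge M_d(n)-\delta n^d$, and suppose that $\gamma=\sqrt\delta+1/n$ is sufficiently small. For $d=2$, Theorem A gives (7). For any $m=un+O(1)$ we have $\Gamma\le\delta n^d$. Propositions 9 and 10 then give $\lambda^2\ll\delta n^2+\lambda+1$. Therefore
$$\lambda\ll\gamma n,\qquad n^k\bar\Delta+R\ll\gamma^2n^d,\qquad|\Gamma|\ll\gamma^2n^d.\tag{21}$$

### Proof of Theorem 1

Let $S$ be a maximum sum-free set, and start with $m=\lceil un\rceil$. By (21) with $\delta=0$, we have $\lambda=O(1)$ and $\bar\Delta=O(1/n)$.

Choose a cube $G\subseteq B^-$ of side $\gg n$ on which $L^-$ varies by at most $1/4$. Since $\phi^-$ is integer-valued, (9) gives
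$$\mathbb E_G\operatorname{dist}(L^-,\mathbb Z)\ll\bar\Delta=O(1/n).$$
So a single integer $q=O(1)$ is nearest to $L^-$ throughout $G$. Applying (10) to $L^--q$ gives
$$n\|\Lambda\|+|\alpha-q|\ll\bar\Delta.\tag{22}$$
By (9) again, $h^-(v)=m+q-1-s(v)$ for all but $O(n^{k-1})$ points $v\in B^-$.

Replace $m$ by $m+q$, which is still $un+O(1)$, and repeat the argument. The function $h^-$ is unchanged, and $B^-$ changes by $O(n^{k-1})$ points. So the new value of $q$ is $0$, and (22) now reads $\lambda\ll\bar\Delta$.

Since $S$ is maximum, Proposition 9 gives
$$0\ge\Gamma\ge c(n^k\bar\Delta+R)-O(n^{k-1}\bar\Delta).$$
For large $n$, this forces $\bar\Delta=R=\lambda=0$. By (9), $\phi^\pm=0$ identically.

Every point of $B^\pm$ occurs in a table, and (8) is now an equality on every table. By Lemma 4, $H$ contains the lowest $\iota^-(v)$ points above each $v\in B^-$, and the highest $\iota^+(v)$ points above each $v\in B^+$. For $d=2$ this says $H\supseteq H_m$.

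For $d\ge3$, it remains to consider $X_{T-j}$ and $Z_{T-j}$ with $j\le0$. By Proposition 7, each $v\in X_{T-j}$ has a partner $v'\in X_{\lfloor j/2\rfloor}$ with $v+v'\in Z_{\lceil j/2\rceil}$. Both $v'$ and $v+v'$ are counted in $R=0$, so their entire fibres lie in $S$. Hence $(v,t)\in H$ for all $t\le n-1$. Likewise, each $w\in Z_{T-j}$ is a sum of two points counted in $R$, so $(w,t)\in H$ for all $t\ge2$. Thus $H\supseteq H_m$ in this case too.

Since $S$ is maximum, $S=E_m$. The formula for $M_d(n)$ follows from
$$|H_m|=W(m-1-d)+W(dn-2m).$$

For $d\ge3$, (2) shows that the second differences of $W$ at $un+O(1)$ and at $\bar un+O(1)$ are $(b-a+o(1))n^{k-1}$ and $(b'-a'+o(1))n^{k-1}$ respectively. Both are positive. So $|H_m|$ is strictly convex in the relevant range of $m$, and has at most two minimisers.

For $d=2$ and $m=4n/5+O(1)$, the set $E_m$ is the stripe $\{m\le s<2m\}$. With $j=5m-4n-5$,
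$$|E_m|=n^2-\binom{m-1}2-\binom{2n-2m+2}2=\frac{3n(n+1)}5-\frac{j(j+1)}{10}.$$
Within a residue class modulo $5$, the product $j(j+1)$ is minimal exactly when $-3\le j\le2$. In that range $0\le j(j+1)/10<1$. This gives the stated maximum and the stated extremal sets. ∎

### Proof of Theorem 2

By enlarging the constants, we may assume that $\gamma$ is small. In particular, $n$ is large.

**(a)** Take $m=\lceil un\rceil$. Consider a table $(v,v',w)$, and let $\Delta$ be the excess in (8). By Lemma 4, at most $\Delta+|\phi^-(v)|$ points of $H^-\setminus H_m$ lie above $v$, and at most $\Delta+|\phi^+(w)|$ points of $H^+\setminus H_m$ lie above $w$. Averaging over a coupling, the number of points of $H^\pm\setminus H_m$ above $B^\pm$ is $O(n^k\bar\Delta+\Phi)$.

Every other point of $H\setminus H_m$ is either counted in $R$ or lies in a fibre containing $n-1$ points of $H_m$. So (11) and (21) give
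$$|H\setminus H_m|\ll n^k(\bar\Delta+\lambda+1)+R\ll\gamma n^d.$$
Now (a) follows from $|S\triangle E_m|=2|H\setminus H_m|-\Gamma$ and $|E_m\triangle\Sigma|=O(n^k)$.

**(b)** We use the following observation. Take a lattice box with all sides $\asymp_\eta n$, and an integer whose relative position between the minimum and maximum of $s$ on the box is bounded away from $0$ and $1$. Then $s$ takes this value at $\gg_\eta n^k$ points of the box, as one sees by looking near its main diagonal.

Suppose $x\in S$ has $\max_i x_i\le(1-\eta)n$ and $s(x)=un-t$ with $t\ge2$. Fix $0<\kappa<d-2u$. By the observation, there are $\gg_\eta tn^k$ points
$$y\in\prod_i[1,n-x_i]\quad\text{with}\quad un\le s(y)<un+\min(t,\kappa n).$$
For each of them, both $y$ and $x+y$ lie in $\Sigma$, and at least one is missing from $S$. Hence $tn^k\ll_\eta|\Sigma\setminus S|$, and (a) gives $t\ll_\eta\gamma n$.

Suppose instead that $\min_i x_i\ge\eta n$ and $s(x)=2un+t$ with $t\ge2$. Then $t<un$, because $d<3u$. There are $\gg_\eta tn^k$ points $y\in\prod_i[1,x_i-1]$ with $un\le s(y)\le un+t$. For each, both $y$ and $x-y$ lie in $\Sigma$, and at least one is missing from $S$. Again $t\ll_\eta\gamma n$.

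The cases with $t<2$ are trivial, since $\gamma n\ge1$.

**(c)** For $d=2$, the inequality $s(x)<4n/5$ implies $\max_i x_i\le4n/5$, and $s(x)>8n/5$ implies $\min_i x_i\ge3n/5$. Apply (b) with $\eta=1/5$. ∎

### Sharpness

By (1) and (2),
$$|E_{m+1}|-|E_m|=O\big(n^{d-2}(|m-un|+1)\big).$$
Take $m=\lceil(u\pm\rho)n\rceil$ with $C/n\le\rho\le c$, for a large constant $C$ and a small constant $c$. Theorem 1 then gives $|E_m|\ge M_d(n)-O(\rho^2n^d)$.

On the other hand, $|E_m\triangle\Sigma|\gg\rho n^d$, and $E_m$ contains points near the main diagonal at distance $\gg\rho n$ from $\Sigma$. So the order $\sqrt\delta$ cannot be improved in any part of Theorem 2.
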